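# MESOSCOPIC BEATS IN INTERACTING SPIN SYSTEMS OF ARBITRARY SIZE: AN ANALYTICAL DERIVATION.

Claude

*Autonomous unpublished manuscript*

**Abstract.** A revival of the local polarization, attributed to the finite size of the system, was observed in a ring of five dipolar coupled spins [Chem. Phys. Lett. **261** (1996) 329]. Such *mesoscopic beats* were expected to fade in large interacting systems. We prove that, with nearest-neighbor couplings, they persist for arbitrarily many spins $N$. For an open chain with a dominant Ising term we obtain the large-$N$ single-site polarization at infinite temperature in closed form. It is of order $N^{-1/2}$, against at most $N^{-2/3}$ for free spins, and at the central site it revives by 33%. For rings at fixed interaction strength we prove that the longest energy wave revives for every anisotropy, including the dipolar one. So does the longest polarization wave, at moderate anisotropy or in a highly polarized dipolar ring.

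## 1. Introduction.

An excitation released in a finite quantum system can return to its origin after exploring the boundaries, an effect predicted for quantum dots [1]. Pastawski, Levstein and Usaj found its counterpart in simulations of up to ten spins at high temperature [2], and then observed it by NMR in the five-proton ring of ferrocene [3]. They named it the *mesoscopic beat*. Its signature is a revival time proportional to the number of spins $N$. With XY couplings the spins are free fermions, and the beat is understood for every $N$ [3,4]. An Ising term makes the fermions interact, and Ref. [3] expected the beats to disappear as $N$ grows. Later evidence for finite-size oscillations in interacting chains is numerical. It concerns the conductivity [5], transverse spin correlations [6] and the longest wave of the Haldane–Shastry ring [7]. Recent rigorous work determines the spreading exponents of the infinite chain [8], but does not address revivals.

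Most is known when the Ising term dominates. This "folded" limit has a conserved spin pattern, through which magnons move [9]. A tracer picture gives its infinite-chain correlations [10,11], and its current fluctuations were recently derived microscopically [12]. Conserved patterns produce time-averaged autocorrelations of order $N^{-1/2}$ in related models [13], and classical tracers in a box oscillate in simulations [14].

Here we derive the single-site polarization of the folded chain at times proportional to $N$, and find a beat that is parametrically larger than the XY one. We then prove that beats also occur in large rings at fixed interaction strength. To our knowledge these are the first proofs of mesoscopic beats in a uniform, short-range, interacting spin system of unbounded size at high temperature.

## 2. Theory and methods.

We take the Hamiltonian of Ref. [3] with a uniform nearest-neighbor coupling $d$, and measure time in units of $\hbar/d$:

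$$
\mathcal H=\sum_x h_x,\qquad h_x=2\alpha I^z_xI^z_{x+1}-\tfrac12\left(I^+_xI^-_{x+1}+I^-_xI^+_{x+1}\right).\tag{1}
$$

The XY, Heisenberg and dipolar cases are $\alpha=0,-\frac12$ and $1$. With $\sigma_x=2I^z_x$, the local polarization studied in Ref. [3] is $M_x(t)=2^{-N}\,\mathrm{Tr}[\sigma_x(t)\sigma_x]$.

In this section the chain is open and

$$
N\to\infty,\qquad x/N\to u\in(0,1),\qquad 3t/(2N)\to\tau\in(0,\infty).\tag{2}
$$

Constants $c,C>0$ may depend on $u$ and $\tau$. The result will involve

$$
\Phi(u,\tau)=\frac2{\pi^2}\sum_{\nu\ge1}\frac{\sin^2\pi\nu u}{\nu^2}\,[1-J_0(\pi\nu\tau)]
=\frac12\Big\langle\min\{\mathrm{dist}(\tau\sin k,2\mathbb Z),\,2u,\,2-2u\}\Big\rangle_k ,\tag{3}
$$

where $k$ is averaged uniformly. The two forms agree by Parseval's identity, applied to an arc of length $2u$ on a circle of length 2 and to its translate by $\tau\sin k$. The second form shows that $0<\Phi<\min(u,1-u)$. The calculation needs five ingredients.

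**A) Strong coupling.** Let $\mathcal N$ count antiparallel neighbors. Up to a constant, $\mathcal H=-\alpha\mathcal N+T$, where the flip-flop term splits as $T=\sum_{|n|\le2}T_n$ with $[\mathcal N,T_n]=nT_n$. The standard generator [15] $S=-\sum_{n\ne0}T_n/(n\alpha)$ gives

$$
e^S\mathcal He^{-S}=-\alpha\mathcal N+T_0+\int_0^1e^{sS}\,[S,\,T-(1-s)(T-T_0)]\,e^{-sS}\,ds .
$$

The commutator is a sum of $O(N)$ traceless terms of bounded range and size $O(1/|\alpha|)$. Terms with disjoint supports are orthogonal, so the integral has normalized Hilbert–Schmidt norm $O(\sqrt N/|\alpha|)$. Also $\|e^S\sigma_xe^{-S}-\sigma_x\|=O(1/|\alpha|)$, and $\mathcal N$ commutes with $T_0$ and $\sigma_x$. If $M^\infty_x$ is the polarization evolved with $T_0$, Duhamel's formula gives

$$
|M_x(t)-M^\infty_x(t)|\le C\,(1+t\sqrt N)/|\alpha| .\tag{4}
$$

**B) Mapping to fermions** [9]. Label each of the $L=N-1$ bonds by 1 if its spins are antiparallel, and by 0 otherwise. Then $T_0$ conserves $\sigma_1$ and performs $110\leftrightarrow011$ with amplitude $-\frac12$.

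Read from the left, a bond string splits uniquely into $K$ *tokens* $0$, $10$, $11$, followed by $e\in\{0,1\}$ unpaired 1's. Call $11$ a magnon and the other two tokens the background. The allowed moves are exactly the exchanges of a magnon with an adjacent background token. Hence $K$, $e$ and the background word are conserved, and the magnons are free fermions on an open chain of $K$ slots. Their one-particle propagator $U$ is generated by hopping $-\frac12$.

Give the three tokens the probabilities $\frac12,\frac14,\frac14$. Equivalently, each slot initially holds a magnon with probability $\rho=\frac14$, and the background tokens independently have length 1 or 2 with probabilities $\frac23,\frac13$. Write $E_K$ for this average, including the quantum transition probabilities between times 0 and $t$.

Let $Y_i$ be the length of the first $i$ background tokens. If the first $j$ slots hold $n$ magnons, their total length is $Y_{j-n}+2n$. Put $\ell=x-1$, and let $Z,Z'$ count the zeros among the first $\ell$ bonds at times 0 and $t$. Since $\sigma_x=\sigma_1(-1)^{\ell-Z}$,

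$$
M^\infty_x(t)=\sum_{K,e}2^{-e}\,E_K\big[(-1)^{Z+Z'};\ Y_{K-m}+2m=L-e\big],\tag{5}
$$

where $m$ is the total number of magnons.

Each background token contains one zero, at its end. So if $j$ tokens are complete at bond $\ell$, then $Z=i=j-n$. With $s=\ell-2n$, exactly one of three cases occurs:

| Case $a$ | Background event $A_a(i,s)$ | Slot $j+1$ | Probability $\gamma_a$ of the slot condition |
|---|---|---|---|
| 1 | $Y_i=s$ | arbitrary | $1$ |
| 2 | $Y_i=s-1$ | occupied | $1/4$ |
| 3 | $Y_i=s-1,\ Y_{i+1}=s+1$ | empty | $3/4$ |

In C) and D) we assume $K=2N/3+O(\sqrt N\log N)$ and $j,j'=2\ell/3+O(\sqrt N\log N)$.

**C) One fermion.** Put $K'=K+1$. By the method of images,

$$
U_{zy}=\chi(z-y)-\chi(z+y),\qquad \chi(z)=\frac1{2K'}\sum_ke^{ikz+it\cos k},
$$

where $k$ runs over the $2K'$ multiples of $\pi/K'$. Thus $\chi(z)$ is a sum of terms $i^nJ_n(t)$ with $n\equiv z \pmod{2K'}$. We use the uniform bound $|J_n(\zeta)|\le C|\zeta|^{-1/3}$ [16], and the exponential decay of $J_n(\zeta)$ in $|n|$ for $|n|>2|\zeta|$. They give

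$$
|U_{zy}|\le CN^{-1/3}.\tag{6}
$$

Next consider $q_j(y)=\sum_{z\le j}|U_{zy}|^2$. On the ring of $2K'$ sites, expand the indicator of $|z|\le j$ as $\sum_\nu c_\nu e^{i\kappa z}$, with $\kappa=\pi\nu/K'$ and $-K'<\nu\le K'$. The coefficients are

$$
c_\nu=\frac{\sin\kappa(j+\frac12)}{2K'\sin(\kappa/2)},\qquad |c_\nu|\le\frac1{2|\nu|}.
$$

With $\zeta=2t\sin(\kappa/2)$, direct summation gives

$$
\sum_ze^{i\kappa z}\chi(z-y)\overline{\chi(z-y')}=e^{i\kappa y'}\sum_{n\equiv y-y'}e^{in\kappa/2}J_n(\zeta).
$$

If $y$ is at distance at least $\varepsilon N$ from the ends, every Bessel function entering $q_j(y)$, other than $J_0$, has order $|n|\ge cN$. These terms are exponentially small when $|\nu|/N$ is small enough. For the remaining $\nu$ they are $O(N^{-1/3})$, and there $\sum|c_\nu|=O(1)$. Hence

$$
q_j(y)=\sum_\nu c_\nu\cos(\kappa y)J_0(\zeta)+O(N^{-1/3}).
$$

Since $|c_\nu\kappa|\le C/N$ and $|\zeta|\ge c|\nu|$, it follows that

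$$
|q_j(y+1)-q_j(y)|\le CN^{-1/3}.\tag{7}
$$

Let $P_j$ project on the first $j$ slots, and put $P=P_j$, $P'=U^\dagger P_{j'}U$. Sum $q_j(y)$ over $y\le j$. The first $\varepsilon N$ terms contribute $O(\varepsilon N)$, and replacing $j'$ by $j$ costs at most $|j'-j|$. Letting $\varepsilon\to0$,

$$
\mathrm{Tr}\,P(1-P')=K'\sum_\nu c_\nu^2\,[1-J_0(\zeta)]+o(N)=K\Phi+o(N).\tag{8}
$$

**D) Counting fermions at two times.** Let $Q_{aa'}(j,n;j',n';m)$ be the probability of the following event. There are $m$ magnons in all, $n$ in the first $j$ slots at time 0, and $n'$ in the first $j'$ slots at time $t$. In addition, slot $j+1$ at time 0 and slot $j'+1$ at time $t$ obey the conditions of cases $a$ and $a'$. With $\Delta$ the difference in $j'$, we show that, uniformly,

$$
Q=O(N^{-3/2}),\qquad \Delta Q=O(N^{-2}),\qquad \Delta^2Q=O(N^{-13/6}),\tag{9}
$$

$$
Q_{aa'}=\frac{\gamma_a\gamma_{a'}}{\sqrt{2\pi\Sigma^2}}\;g(n,m)+O\big((1+|j'-j|+|n'-n|)N^{-2}\big).\tag{10}
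$$

Here $\Sigma^2=N\Phi/4+o(N)$. The function $g$ is a normalized Gaussian centered at $(j/4,K/4)$, whose covariance divided by $N$ has a nondegenerate limit.

For $\vartheta=(\theta,\theta',\psi)\in[-\pi,\pi]^3$, the characteristic function of $(n,n',m)$ is the free-fermion determinant [17]

$$
F=\det(1-\rho+\rho W),\qquad W=e^{i\psi}e^{i\theta'P'}e^{i\theta P}.
$$

As $W$ is unitary, $|F|^2\le\exp[-\rho(1-\rho)\,\mathrm{Tr}|W-1|^2]$. Writing $P^{(1)}=P$ and $P^{(0)}=1-P$, and likewise for $P'$,

$$
\mathrm{Tr}|W-1|^2=\sum_{b,b'\in\{0,1\}}\mathrm{Tr}\big(P^{(b)}P'^{(b')}\big)\,\big|e^{i(\psi+b\theta+b'\theta')}-1\big|^2 .
$$

By Eq. (8), the four traces divided by $K$ tend to $\Phi,\ \Phi,\ u-\Phi,\ 1-u-\Phi$. These are positive, so $|F|\le e^{-cN|\vartheta|^2}$. For small $\vartheta$,

$$
\log F=i\rho(\theta j+\theta'j'+\psi K)-\tfrac12\rho(1-\rho)\,\mathrm{Tr}(\theta P+\theta'P'+\psi)^2+O(N|\vartheta|^3).\tag{11}
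$$

Now insert the slot conditions. Because $\rho<\frac12$, we have $\|(1-\rho+\rho W)^{-1}\|\le2$. Therefore, in operator norm and for all $\vartheta$,

$$
G:=\rho W(1-\rho+\rho W)^{-1}=\rho+i\rho(1-\rho)(\theta P+\theta'P'+\psi)+O(|\vartheta|^2).
$$

Let $\xi=|j+1\rangle$ and $\xi'=U^\dagger|j'+1\rangle$. By Wick's theorem, requiring the first slot, the second slot, or both to be occupied multiplies $F$ by

$$
G_{\xi\xi},\qquad G_{\xi'\xi'},\qquad G_{\xi\xi}G_{\xi'\xi'}+G_{\xi'\xi}(1-G)_{\xi\xi'},
$$

respectively. By Eq. (6), the last product is $O(N^{-2/3}+|\vartheta|^2)$. So the Fourier transform of $Q_{aa'}$ is $\Psi=\lambda F$, with

$$
\lambda=\gamma_a\gamma_{a'}+(\text{terms linear in }\vartheta)+O(N^{-2/3}+|\vartheta|^2).
$$

The linear terms depend on $j'$ only through $q_{j'}(j+1)$ and $q_j(j'+1)$. By Eqs. (6) and (7), these change by $O(N^{-1/3})$ when $j'$ increases by one. Under the same step, $F$ is multiplied by $1+(e^{i\theta'}-1)G_{\xi'\xi'}$. Hence

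$$
\Delta\Psi=i\rho\theta'\,\Psi+O\big((N^{-2/3}+|\vartheta|^2)\,e^{-cN|\vartheta|^2}\big).
$$

Applying this once and twice, and inverting the Fourier transform, proves Eq. (9).

Differences of $Q$ in $n'$ are also $O(N^{-2})$, so it suffices to prove Eq. (10) at $j'=j$, $n'=n$. Replacing $\Psi$ by $\gamma_a\gamma_{a'}$ times the Gaussian in Eq. (11) changes $Q$ by $O(N^{-2})$. In that Gaussian, $n-n'$ is independent of $\frac12(n+n')$ and $m$, because $\mathrm{Tr}(P-P')=\mathrm{Tr}(P^2-P'^2)=0$. Its variance is $\Sigma^2=2\rho(1-\rho)\,\mathrm{Tr}\,P(1-P')=\frac38K\Phi+o(N)$. This proves Eq. (10).

**E) The background.** Let $\beta(i,s)$ be the binomial probability that $Y_i=s$. For $i$ of order $N$, its $k$-th differences in either argument are $O(N^{-(k+1)/2})$, and it equals its Gaussian approximation up to $O(1/N)$.

We also need a cancellation in alternating sums. The polynomial $R_D(z)=\sum_w\beta(w,D)z^w$ obeys the Chebyshev recursion $R_D=\frac z3(2R_{D-1}+R_{D-2})$. Its nonzero roots are $-3\cos^2[k\pi/(D+1)]$, for $1\le k\le D/2$. So $\beta(\cdot,D)$ is, up to a shift and a factor $R_D(1)\le1$, the law of a sum of independent Bernoulli variables with variance at least $cD$.

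For large $D$, split these variables into three groups, each with variance of order $D$. The sum of each group has a unimodal law with maximum $O(D^{-1/2})$. Thus, with $\Delta$ now acting on $w$, $\|\Delta^k\beta(\cdot,D)\|_1\le CD^{-k/2}$ for $k\le3$. Three summations by parts give, for any function $H$,

$$
\Big|\sum_w(-1)^w\beta(w,D)H(w)\Big|\le C\big(D^{-3/2}\sup|H|+D^{-1}\sup|\Delta H|+\sup|\Delta^2H|\big).\tag{12}
$$

The suprema run over the support of $\beta(\cdot,D)$, enlarged by three units.

Finally, define $\Lambda(s)=\sum_{i,a}(-1)^i\gamma_a\mathbf 1[A_a(i,s)]$. It is a sign that flips at every token end, multiplied by $\frac34$ if a short token ends at $s$. In the stationary background, a position is the end of a short token, the middle of a long one, or the end of a long one, with probabilities $\frac12,\frac14,\frac14$. Hence $\langle\Lambda(0)^2\rangle=\frac{25}{32}$.

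Let $f_s$ be the mean of $\Lambda(s)$, given a token end with positive sign at 0. Then

$$
f_1=-\tfrac16,\qquad f_2=-\tfrac29,\qquad f_s=-\tfrac23f_{s-1}-\tfrac13f_{s-2}\quad(s\ge3).
$$

This sequence decays exponentially. Summing the recursion over odd and over even $s$ gives $\sum_{\rm odd}f_s=0$ and $\sum_{\rm even}f_s=-\frac14$. Since $\langle\Lambda(0)\Lambda(s)\rangle=\frac58f_s-\frac14f_{s-1}$ for $s\ge2$,

$$
\sum_{r\in\mathbb Z}\langle\Lambda(0)\Lambda(2r)\rangle=\tfrac{25}{32}-2\cdot\tfrac5{32}=\tfrac{15}{32}.\tag{13}
$$

## 3. Results and Discussion.

Our main result concerns the single-site signal, with no averaging over time or space.

**Theorem 1.** *For the open chain in the limit (2), with $|\alpha|/N^2\to\infty$,*

$$
\sqrt N\,M_x(t)\ \longrightarrow\ \frac5{\sqrt{72\pi\,\Phi(u,\tau)}}.\tag{14}
$$

At the central site, Eq. (3) is elementary:

$$
\pi\Phi(\tfrac12,\tau)=\tau+2\sum_{1\le n<\tau}(-1)^n\Big[\sqrt{\tau^2-n^2}-n\arccos\frac n\tau\Big].
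$$

Its first maximum is $\Phi=\frac13$, at $\tau=2/\sqrt3$. The next minimum is $\Phi\simeq0.188$, at $\sqrt{1-\tau^{-2}}=(2\sqrt{10}-1)/6$. The polarization therefore falls to $0.576/\sqrt N$ at $t\simeq0.770N$, and then *rises* to $0.766/\sqrt N$ at $t\simeq1.446N$. This is a mesoscopic beat whose relative height, 33%, does not decrease with $N$.

A beat occurs at every bulk site, since Eq. (3) gives

$$
\pi\,\partial_\tau\Phi(u,2)=1-\sqrt{1-u^2}-\sqrt{1-(1-u)^2}<0 .
$$

In the XY chain, $M_x=|U_{xx}|^2$ with $K=N$, which is $O(N^{-2/3})$ at these times by Eq. (6). Strong interactions thus *enhance* the beat by a factor of order $N^{1/6}$ or more. The reason is that each passing magnon displaces the frozen pattern by two sites. Magnons reflected at the ends undo part of that displacement, so the pattern refocuses.

Two limits connect Eq. (14) with earlier work. For small $\tau$ we have $\Phi=\tau/\pi$, and the formula becomes $\frac{10}9(4\pi D_st)^{-1/2}$ with $D_s=4/(3\pi)$. This is the diffusion constant of Refs. [10,11], and the extra $\frac19$ is the staggered contribution discussed in Ref. [11]. As $\tau\to\infty$, $\Phi\to u(1-u)$, which gives a plateau of the order found in Ref. [13].

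*Proof.* By Eq. (4) it suffices to treat $M^\infty_x$. Insert the three cases of B) in Eq. (5), at both times. Put $r=n-n'$ and $w=i'-i$, so that $j'=j+w-r$. Then

$$
M^\infty_x=\sum_{e,K,m,j,n}2^{-e}\sum_rS_r,\qquad S_r=\sum_{a,a',w}(-1)^w\,\mathcal B_{aa'}\;Q_{aa'}(j,n;\,j+w-r,\,n-r;\,m).
$$

Here $\mathcal B_{aa'}$ is the probability that $A_a(i,s)$ and $A_{a'}(i+w,s+2r)$ both hold and that $Y_{K-m}=L-e-2m$. It vanishes unless $|w|\le2|r|+2$.

The absolute values of the terms are probabilities of disjoint events, and the bond string is uniformly distributed at each time. By Hoeffding's inequality we may restrict $K,m,j,n,n'$ to within $\sqrt N\log N$ of $2N/3,\ N/6,\ 2\ell/3,\ \ell/6,\ \ell/6$. The error is smaller than any power of $N$. There remain $O(N^2\log^4N)$ values of $(e,K,m,j,n)$, and D) applies to all of them. Set $R=N^{1/5}$.

*Terms with $|r|>R$.* The background consists of three independent stretches: before, between and after the two marked points. So $\mathcal B_{aa'}$ is a constant times three factors $\beta$. The middle one is $\beta(|w|+O(1),D)$, with $D=2|r|+O(1)$. The outer two have first arguments of order $N$, and second arguments independent of $w$.

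Let $H$ be the product of the outer factors and $Q$. By Eq. (9),

$$
H=O(N^{-5/2}),\qquad \Delta H=O(N^{-3}),\qquad \Delta^2H=O(N^{-19/6}).
$$

Equation (12) then gives

$$
\sum_{|r|>R}|S_r|\le C\big(R^{-1/2}N^{-5/2}+N^{-8/3}\log N\big).
$$

The total contribution of these terms is $O(N^{-3/5}\log^4N)$.

*Terms with $|r|\le R$.* Use Eq. (10), and shift the arguments of the two outer factors $\beta$ by $O(R)$. What remains of $\mathcal B_{aa'}$ is the probability of a local pattern, given a token end at its left edge. Token ends have density $\frac34$, so

$$
S_r=\tfrac43\langle\Lambda(0)\Lambda(2r)\rangle\,\frac{\Omega}{\sqrt{2\pi\Sigma^2}}+O(RN^{-3}),
$$

$$
\Omega=\beta(i,s)\,\beta(K-m-i,\ L-e-2m-s)\,g(n,m).
$$

These errors also add up to $O(N^{-3/5}\log^4N)$.

Put $\tilde n=n-j/4$ and $\tilde m=m-K/4$. Then $g$ is a normalized Gaussian in $(\tilde n,\tilde m)$. Up to negligible errors, the two factors $\beta$ are normalized Gaussians in

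$$
\eta=\ell-\tfrac32j-\tfrac23\tilde n\qquad\text{and}\qquad L-e-\tfrac32K-\tfrac23\tilde m-\eta .
$$

All variances are of order $N$ and converge after division by $N$. So $\sum_{K,m,j,n}\Omega$ is a Riemann sum that tends to the Jacobian $(\frac23)^2$. The sum over $e$ gives $\frac32$. With Eq. (13),

$$
M^\infty_x=\frac43\cdot\frac{15}{32}\cdot\frac49\cdot\frac32\cdot\frac{1+o(1)}{\sqrt{2\pi N\Phi/4}},
$$

which is Eq. (14). ∎

We now keep $\alpha$ fixed and close the chain into a ring. Take the state $\varrho=\prod_x(1+p\sigma_x)/2$, with background polarization $|p|<1$, and the inner product $\langle A,B\rangle=\mathrm{Tr}\,\varrho A^\dagger B$. Let $O_x$ be either the polarization $\sigma_x-p$ or, at $p=0$, the energy $h_x$. In the dipolar case the latter is the local dipolar order. Define

$$
O=\sum_xe^{ikx}O_x,\qquad k=2\pi/N,\qquad C_N(t)=\frac{\langle O,O(t)\rangle}{\langle O,O\rangle}.
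$$

This function is real, by reflection symmetry. It describes the nonuniform part of a weak excitation with profile $1+\cos(2\pi x/N)$, concentrated on one side of the ring.

**Theorem 2.** *Suppose that one of the following holds:*

- *(a) $O_x$ is the energy, $p=0$, and $\alpha$ is arbitrary;*
- *(b) $O_x$ is the polarization, $p=0$, and $|\alpha|\le0.3$;*
- *(c) $O_x$ is the polarization, $|p|\ge0.8$, and $\alpha=1$ or $-\frac12$.*

*Then there are $0<\tau_1<\tau_2$ and $\delta>0$ such that $C_N(\tau_2N)-C_N(\tau_1N)\ge\delta$ for all sufficiently large $N$.*

*Proof.* We show that the excitation has a bounded distribution of velocities, and that its mean square velocity is too large to allow monotonic decay.

**A) The velocity distribution.** This step is a form of the hydrodynamic projection theorem [18]. On the infinite chain, products of the operators $1,\ \sigma-p,\ I^\pm$ are orthogonal. As in Ref. [19], assign to each nontrivial product a *position*, the site of its last nontrivial factor.

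A Fourier transform in this position turns $[\mathcal H,\cdot\,]$ into $\mathcal L(k)=\sum_ne^{ink}\mathcal L_n$, where $\mathcal L_n$ shifts the position by $n$. The operator $\mathcal L(0)$ is self-adjoint, because local operators are analytic vectors. Only the two bonds next to the last factor can change the position. Hence

$$
\mathcal L(k)=\mathcal L(0)+k\mathcal V+O(k^2),\qquad \mathcal V=i\sum_nn\,\mathcal L_n\ \text{ bounded}.
$$

Let $\Pi$ project on $\ker\mathcal L(0)$. This kernel contains the normalized vector $o$ that represents $\sum_xO_x$. Put $o(s)=e^{is\Pi\mathcal V\Pi}o$ and $\mathcal M=\mathcal L(0)/k+\mathcal V$. Duhamel's formula gives

$$
e^{is\mathcal M}o-o(s)=i\int_0^se^{i(s-s')\mathcal M}(1-\Pi)\mathcal V\,o(s')\,ds' .
$$

Approximate $(1-\Pi)\mathcal Vo(s')$ uniformly by a step function with values of the form $\mathcal L(0)\eta=k\mathcal M\eta-k\mathcal V\eta$. Each step contributes $O(k)$, so the integral vanishes as $k\to0$. The infinite-chain correlation at time $s/k$ therefore tends to

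$$
\varphi(s)=\int e^{ivs}\,d\mu(v),
$$

where $\mu$ is the spectral measure of $\Pi\mathcal V\Pi$ in the state $o$. It is symmetric and supported in $|v|\le\|\mathcal V\|$. By the continuity equation, its second moment is $m_2=\|\Pi\mathcal J\|^2$, where $\mathcal J$ is the total current, normalized by the same factor as $o$.

The Lieb–Robinson bound [20] makes the ring and the infinite chain agree, up to exponentially small terms, for $|t|\le\varepsilon N$. Hence $C_N(s/k)\to\varphi(s)$ near $s=0$. The functions $C_N(s/k)$ are characteristic functions of probability measures, so this convergence makes the measures tight. An entire characteristic function is determined by its values near zero [21]. The convergence therefore holds for all $s$, and it remains to show that $\varphi$ is not monotonic on $s>0$.

**B) The largest velocity.** On one bond,

$$
[h,\sigma\otimes1]=I^+\otimes I^--I^-\otimes I^+=:\mathcal I,\qquad [h,I^\pm\otimes1]=\pm\big(\alpha\,I^\pm\otimes\sigma+\tfrac12\,\sigma\otimes I^\pm\big).
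$$

Take a unit vector $\psi$ whose parts ending in $I^\pm$ and in $\sigma-p$ have norms $a$ and $b$. The corresponding parts of $\mathcal L_1\psi$ have norms $(b^2/2+a^2/4)^{1/2}$ and $|\alpha|\sqrt{1-p^2}\,a$. So

$$
|\langle\psi,\mathcal V\psi\rangle|\le\sqrt{1-b^4}+2|\alpha|\sqrt{1-p^2}\;ab,
$$

and the largest speed in the support of $\mu$ obeys

$$
v_{\max}\le1+|\alpha|\sqrt{1-p^2}.\tag{15}
$$

At $p=0$ there is also a bound independent of $\alpha$. Increase by one the position of every product that ends in $I^\pm$. Step A) still applies and gives the same $\varphi$, but now the Ising term never changes the position. The forward transitions on the last two sites are:

| Transition | Shift | Normalized amplitude |
|---|---|---|
| $\sigma\otimes1\to\mathcal I$ | 2 | $1/\sqrt2$ |
| $1\otimes\sigma\to\mathcal I$ | 1 | $1/\sqrt2$ |
| $I^\pm\otimes\sigma\to1\otimes I^\pm$ | 1 | $1/2$ |
| $I^\pm\otimes1\to\sigma\otimes I^\pm$ | 1 | $1/2$ |

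Let $a_1$ be the norm of the part of $\psi$ ending in $\mathcal I$ or $1\otimes I^\pm$, and $a_2$ that of the part ending in $\sigma\otimes I^\pm$. Then $a_1^2+a_2^2\le a^2$, and the Cauchy–Schwarz inequality gives

$$
|\langle\psi,\mathcal V\psi\rangle|\le3\sqrt2\,b\,a_1+a\,a_2\le a\sqrt{18b^2+a^2}.
$$

Maximizing over $a^2+b^2=1$,

$$
v_{\max}^2\le81/17 .\tag{16}
$$

**C) A criterion for a beat.** We claim that a nonincreasing $\varphi$ requires $m_2\le v_{\max}^2/8$. This follows from a known extremal inequality for band-limited functions [22], whose short proof we include.

Rescale so that $v_{\max}=1$. The function $B(s)=-\varphi'(s)/s$ is even and entire of exponential type at most 1. On the real axis it is bounded and nonnegative. It satisfies $B(0)=m_2$ and $\int_0^\infty sB\,ds=1-\mu(\{0\})\le1$.

By the Fejér–Riesz–Akhiezer theorem [23], $B=|f|^2$ on the real axis, with $f$ entire of type at most $\frac12$. The even part $f_e$ obeys $|f_e|^2\le B$ and $|f_e(0)|^2=m_2$. By the Paley–Wiener theorem, the radial function $f_e(|\mathbf x|)$ on $\mathbb R^2$ has its Fourier transform supported in a disk of radius $\frac12$. The Cauchy–Schwarz inequality now gives

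$$
m_2\le\frac{\pi/4}{(2\pi)^2}\;2\pi\int_0^\infty s\,|f_e(s)|^2\,ds\le\frac18 .
$$

**D) The second moments.** It remains to check that $8m_2>v_{\max}^2$ in each case.

(a) The energy current $\sum_xi[h_x,h_{x+1}]$ is conserved [24]. Its density has squared norm $(1+8\alpha^2)/32$, while $\|h_x\|^2=(1+2\alpha^2)/8$. Hence

$$
m_2=\frac{1+8\alpha^2}{4(1+2\alpha^2)} .
$$

For $|\alpha|\le1$, Eq. (15) suffices, because

$$
2(1+8\alpha^2)-(1+2\alpha^2)(1+|\alpha|)^2\ge1-2|\alpha|+7\alpha^2>0 .
$$

For $|\alpha|\ge1$ we have $8m_2\ge6>81/17$, and Eq. (16) suffices.

(b) Here $\|\mathcal J\|^2=\frac12$. For $2\alpha=\cos(\pi l/n)$ with $l,n$ coprime, the Prosen–Ilievski bound on the Drude weight [25] reads

$$
m_2\ge\frac{\sin^2(\pi l/n)}{2\sin^2(\pi/n)}\Big(1-\frac n{2\pi}\sin\frac{2\pi}n\Big).
$$

Now $m_2=\inf_{T>0}\|T^{-1}\int_0^Te^{it\mathcal L(0)}\mathcal J\,dt\|^2$ is an infimum of continuous functions of $\alpha$, so it is upper semicontinuous. Approaching $\alpha$ along fractions with $n\to\infty$ gives $m_2\ge(1-4\alpha^2)/3$. For $|\alpha|\le0.3$ this yields $8m_2>1.70>1.69\ge v_{\max}^2$.

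(c) Projecting the spin current on the conserved energy current gives the Mazur bound of Ref. [24],

$$
m_2\ge\frac{8\alpha^2p^2}{1+8\alpha^2(1+p^2)} .
$$

For $|p|\ge0.8$ and $\alpha=1$, we get $8m_2>2.9>2.56\ge v_{\max}^2$. For $\alpha=-\frac12$, we get $8m_2>2.3>1.69\ge v_{\max}^2$. ∎

The two theorems have different limitations. Theorem 1 gives the exact single-site signal, but requires an open chain and an Ising term that grows with $N$. Theorem 2 holds for rings at fixed interaction, but concerns an extended excitation and does not give the size $\delta$ of the revival. Neither covers the $1/r^3$ tail of the dipolar coupling or an environment. We have also not proved a single-site beat at fixed $\alpha=1$.

Within the nearest-neighbor model, however, interactions do not confine mesoscopic beats to small systems. An NMR test in a larger dipolar ring should look at the dipolar order, or at the polarization of a hyperpolarized sample. In a chain with an enhanced Ising term, Eq. (14) predicts the time and height of the beat with no adjustable parameter.

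## References.

[1] V. N. Prigodin, B. L. Altshuler, K. B. Efetov and S. Iida, Phys. Rev. Lett. **72** (1994) 546.

[2] H. M. Pastawski, P. R. Levstein and G. Usaj, Phys. Rev. Lett. **75** (1995) 4310.

[3] H. M. Pastawski, G. Usaj and P. R. Levstein, Chem. Phys. Lett. **261** (1996) 329.

[4] Z. L. Mádi et al., Chem. Phys. Lett. **268** (1997) 300; E. P. Danieli, H. M. Pastawski and P. R. Levstein, arXiv:cond-mat/0311395.

[5] P. Prelovšek, S. El Shawish, X. Zotos and M. Long, Phys. Rev. B **70** (2004) 205129.

[6] L. V. Delacrétaz, V. Gorbenko, J. Wang, B. Zan and A. Zhabin, arXiv:2606.20850.

[7] V. B. Bulchandani and H. Ha, arXiv:2407.08727.

[8] K. Takasan, arXiv:2612.51189, and references therein.

[9] G. I. Menon, M. Barma and D. Dhar, J. Stat. Phys. **86** (1997) 1237; L. Zadnik and M. Fagotti, SciPost Phys. Core **4** (2021) 010; B. Pozsgay et al., arXiv:2105.02252.

[10] S. Gopalakrishnan and R. Vasseur, Phys. Rev. Lett. **122** (2019) 127202.

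[11] J. Feldmeier, W. Witczak-Krempa and M. Knap, Phys. Rev. B **106** (2022) 094303.

[12] T. Ishiyama, T. Kurose, K. Fujimoto and T. Sasamoto, arXiv:2609.37512.

[13] T. Rakovszky, P. Sala, R. Verresen, M. Knap and F. Pollmann, Phys. Rev. B **101** (2020) 125126.

[14] A. Roy, O. Narayan, A. Dhar and S. Sabhapandit, J. Stat. Phys. **150** (2013) 851.

[15] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37** (1988) 9753.

[16] L. J. Landau, J. London Math. Soc. **61** (2000) 197.

[17] I. Klich, arXiv:cond-mat/0209642.

[18] B. Doyon, Commun. Math. Phys. **391** (2022) 293.

[19] M. C. Tran et al., Phys. Rev. X **10** (2020) 031009.

[20] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28** (1972) 251.

[21] E. Lukacs, *Characteristic Functions*, 2nd ed. (Griffin, London, 1970), Ch. 7.

[22] J. J. Holt and J. D. Vaaler, Duke Math. J. **83** (1996) 203.

[23] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954), Sec. 7.5.

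[24] X. Zotos, F. Naef and P. Prelovšek, Phys. Rev. B **55** (1997) 11029.

[25] T. Prosen and E. Ilievski, Phys. Rev. Lett. **111** (2013) 057203; T. Prosen, Nucl. Phys. B **886** (2014) 1177.
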